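\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{teo*}{Theorem}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title{A finite-dimensional proof\\ of the generalized Lusternik--Fet theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold and $\sigma$ a closed 2-form on $M$. Let
$L:TM\to\R$ be a Tonelli Lagrangian, that is, a smooth function which on each
fiber is superlinear and has positive definite Hessian. In local coordinates,
the flow of the pair $(L,\sigma)$ is given by
\begin{equation}\label{EL}
\frac{d}{dt}L_v(\gamma,\dot\gamma)
 = L_q(\gamma,\dot\gamma)+\sigma_\gamma(\cdot,\dot\gamma).
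\end{equation}
It preserves the energy $E(q,v):=L_v(q,v)\cdot v-L(q,v)$. We set
$e_0(L):=\max_{q\in M}E(q,0)$. The purpose of this paper is to give a short and
self-contained proof of the following result of Asselle and Benedetti.

\begin{teo*}[Generalized Lusternik--Fet theorem]
Suppose that $\pi_l(M)\neq0$ for some $l\geq2$. Then, for almost every
$k>e_0(L)$, the level $E^{-1}(k)$ contains a periodic orbit of the flow of
$(L,\sigma)$ which is contractible in $M$.
\end{teo*}

This is the main existence theorem for periodic orbits in Asselle's thesis
\cite[Theorem 6.4.1]{Ass15}, published in \cite{AB16}. We prove it with no
additional assumption on $M$, $L$ or $\sigma$. The thesis also contains separate
results on conormal boundary conditions and on the two-torus, which are not
treated here.

The case of geodesics is due to Birkhoff \cite{Bir17} for the two-sphere and to
Lusternik and Fet \cite{LF51} in general. Novikov \cite{Nov82} proposed to apply
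their minimax method to the multivalued magnetic action. The missing compactness
was obtained for almost every energy, by means of Struwe's monotonicity argument
\cite{Str90}, in \cite{Con06} for exact forms (see also \cite{Tai10,Abb13}), in
\cite{Mer10} for weakly exact forms, and finally in \cite{AB16,Ass15}. Other
proofs cover parts of the theorem: \cite{AS18} treats kinetic Lagrangians and
integral forms on the loop space of a circle bundle, \cite{CZ21} treats curves of
constant geodesic curvature on $S^2$, and \cite{GM23} treats forms which are not
weakly exact by Floer theory. We refer to \cite{ABM26} for a recent account and
for closed magnetic geodesics on every low energy level.

The proof in \cite{AB16,Ass15} takes place on the incomplete Hilbert manifold
$H^1(\T,M)\times(0,+\infty)$, where $\T=\R/\Z$. It needs a modification of $L$ at
infinity, the regularity theory for the action and its critical points
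\cite{AS09}, the strong $H^1$-convergence of critical sequences, and a study of
the gradient lines along which the period collapses, followed by a truncation of
the gradient flow. None of these steps occurs below.

We now describe what replaces them. We take a family of closed polygons which is
almost optimal at energy $k+\delta$, and we move the vertices by an explicit
ordinary differential equation for time $\delta$. This deformation has two
features.
\begin{enumerate}
\item \emph{The energy is lowered from $k+\delta$ to $k$ during the
deformation.} The rate at which the action decreases is then the period plus a
large multiple of the size of the gradient. The mean value theorem bounds both at
the same polygon.
\item \emph{The speed of each vertex is normalized separately.} The polygons then
move very little in the uniform norm, so that no completeness problem arises.
Moreover, the gradient is measured by the sum of its norms at the vertices. When
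this sum is small, the polygon solves the integral form of \eqref{EL} up to a
uniformly small error, however many vertices it has.
\end{enumerate}

As far as we know, this deformation has not been used for the present problem.
The minimax class and the use of the monotonicity of the minimax value come from
the works quoted above. Lemma \ref{short} is a version of
\cite[Lemmas 6.2.5 and 6.3.2]{Ass15}, and we include its proof. We eliminate the
period by the classical Jacobi--Maupertuis principle. Other regularizations of
the length appear in \cite{BT98,Tai10,CZ21}. Finite-dimensional models go back to
Birkhoff and Morse; one for the free-period action, modelled on Morse's broken
geodesics, is developed in \cite{AM19}. No result of these papers is needed in
the proof. Beyond calculus on manifolds and basic facts on ordinary differential
equations, we use only the Ascoli--Arzel\`a theorem and Lebesgue's theorem that a
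monotone function is differentiable almost everywhere.

In Section \ref{polygons} we introduce the length of polygons and prove a
compactness criterion. In Section \ref{minimax} we define the minimax class and
the minimax function. In Section \ref{conclusion} we carry out the deformation
and prove the theorem.

\section{The length of polygons}\label{polygons}

In this section we show that almost critical polygons accumulate on periodic
orbits. In order to have straight segments at our disposal, we first move the
problem to an open subset of Euclidean space.

Embed $M$ in $\R^n$. For a small $\rho_0>0$, let $U\subset U_0$ be the open
tubular neighborhoods of $M$ of radii $2\rho_0$ and $3\rho_0$, let $K$ be the
closed one of radius $\rho_0$, and let $P:U_0\to M$ be the projection. We extend
$\sigma$ and $L$, without changing their names, by
\begin{equation}\label{extension}
P^*\sigma
\qquad\text{and}\qquad
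L\big(P(q),d_qP\,v\big)+\tfrac12\,|v-d_qP\,v|^2,
\quad (q,v)\in U_0\times\R^n .
\end{equation}
Since $v\mapsto(d_qP\,v,\,v-d_qP\,v)$ is injective, the extended Lagrangian is
again Tonelli. It satisfies $L(q,0)\geq-e_0(L)$, and $L$ and $E$ are unchanged on
$TM$. A solution of the extended equation \eqref{EL} which lies in $M$ solves the
original equation. Indeed, the action defined with a local primitive of $\sigma$
is stationary under all variations of a short arc with fixed ends, and in
particular under those within $M$.

For $q\in U_0$, $(v,\eps)\in\R^n\times\R$ and $k>e_0(L)$ we define
\[
F(q,v,\eps,k):=\inf_{\tau>0}
\Big[\tau L\Big(q,\frac v\tau\Big)+k\tau+\frac{\eps^2}{2\tau}\Big].
\]
For $\eps=0$ this is the Jacobi--Maupertuis length element, and the role of
$\eps$ is to smooth it at $v=0$. For instance, $L=\frac12|v|^2$ gives
$F=\sqrt{2k}\,\sqrt{|v|^2+\eps^2}$. Clearly $F$ is non-decreasing in $k$.

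Hereafter $I\subset(e_0(L),+\infty)$ is a compact interval, and $C\geq1$ denotes
various constants which depend only on $I$ and on the data fixed so far.

\begin{lemma}\label{length}
The function $F$ is continuous. On the set $\{(v,\eps)\neq0\}$ the infimum is
attained at a unique $\tau$, the functions $F$, $\tau$ and $w:=v/\tau$ are
smooth, and
\begin{equation}\label{derivatives}
F_q=\tau L_q(q,w),\qquad F_v=L_v(q,w),\qquad F_k=\tau,\qquad
k-E(q,w)=\frac{\eps^2}{2\tau^2}.
\end{equation}
On this set, for $q\in U$ and $k\in I$, we have
\begin{equation}\label{bounds}
\tau/C\leq|v|+|\eps|\leq C\tau,\qquad |w|+|\partial_qw|\leq C.
\end{equation}
Finally, for $q\in U$, $v\in\R^n$, $\eps\geq0$ and $k\in I$,
\begin{equation}\label{error}
0\leq F(q,v,\eps,k)-F(q,v,0,k)\leq C\eps.
\end{equation}
\end{lemma}

\begin{proof}
Let $(v,\eps)\neq0$. The expression in brackets tends to $+\infty$ as $\tau\to0$,
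by superlinearity or because $\eps\neq0$, and as $\tau\to+\infty$, because
$L(q,0)+k>0$. Its first two derivatives in $\tau$ are
\[
k-E(q,v/\tau)-\frac{\eps^2}{2\tau^2}
\qquad\text{and}\qquad
\frac{L_{vv}(q,v/\tau)[v,v]+\eps^2}{\tau^3}>0.
\]
Hence the minimizer is unique, and it is smooth by the implicit function theorem.
Differentiating at the minimizer gives \eqref{derivatives} and
$F_\eps=\eps/\tau$. In the variables $(v,\eps)$, the functions $F$ and $\tau$ are
positively homogeneous of degree one and $w$ is of degree zero. By compactness of
$\overline U\times S^n\times I$, this yields \eqref{bounds}. It also yields
continuity at $(v,\eps)=0$, where $F=0$. Integrating $0\leq F_\eps\leq C$ we
obtain \eqref{error}.
\end{proof}

An \emph{$N$-gon} is a loop $x:\T\to U$ which is affine on each interval
$J_i:=[i/N,(i+1)/N]$. It is determined by its vertices $q_i=q_{i+N}:=x(i/N)$,
which need not be distinct. Thus the $N$-gons form an open subset of $(\R^n)^N$.
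Given $\eps>0$ and $k\in I$, we evaluate $\tau$ and $w$ at $(x(s),x'(s),\eps,k)$,
where $x'$ is the right derivative, so that $x'=\tau w$. We define the momentum,
the force and the period of $x$ by
\[
p:=L_v(x,w),\qquad f:=L_q(x,w)+\sigma_x(\cdot,w),\qquad T:=\int_0^1\tau\,ds.
\]
Let $\varphi_i(s):=\max\{0,1-|Ns-i|\}$ and let $p_i$ be the mean of $p$ over
$J_i$. The \emph{gradient at the $i$-th vertex} is
\begin{equation}\label{gradient}
g_i:=\int_\R\big(p\,\varphi_i'+\tau f\varphi_i\big)\,ds
 = p_{i-1}-p_i+\int_\R\tau f\varphi_i\,ds\ \in\R^n.
\end{equation}
Since $\eps>0$, it is a smooth function of the vertices and of $k$. If these
depend on a parameter $r$, then
$\partial_rx=\sum_{i\in\Z}\varphi_i\,dq_i/dr$, and \eqref{derivatives} gives
\begin{equation}\label{variation}
\frac d{dr}\int_0^1F(x,x',\eps,k)\,ds+\int_0^1\sigma_x(\partial_rx,x')\,ds
 = \sum_{i=1}^Ng_i\cdot\frac{dq_i}{dr}+T\,\frac{dk}{dr}.
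\end{equation}

\begin{prop}\label{compactness}
Let $x_h$ be a sequence of polygons, contractible in $U$ and with arbitrary
numbers $N_h$ of vertices, and let $\eps_h>0$ and $k_h\in I$. Suppose that
$k_h\to k$, that the periods $T_h$ converge to some $T_*\in(0,+\infty)$, and that
\[
\eps_h,\qquad \max_i|q_{i+1}-q_i|,\qquad
\max_s\operatorname{dist}(x_h(s),M),\qquad \sum_{i=1}^{N_h}|g_i|
\]
tend to zero. Then the flow of $(L,\sigma)$ on $TM$ has a contractible
$T_*$-periodic orbit with energy $k$.
\end{prop}

\begin{proof}
We mostly omit the index $h$. All terms $o(1)$ are uniform in the other
variables. By \eqref{bounds}, $p$ and $f$ are uniformly bounded and
\[
\int_{J_i}\tau\,ds\leq C\big(|q_{i+1}-q_i|+\eps\big)=o(1).
\]
On $[i/N,(i+1)/N)$ the vector $x'$ is constant, so the bound on $\partial_qw$
gives $|p-p_i|\leq C|q_{i+1}-q_i|=o(1)$ there.

Given $s\in[0,1]$, we sum \eqref{gradient} over
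$1\leq i\leq j:=\lfloor Ns\rfloor$. The function $\varphi_1+\dots+\varphi_j$
differs from the characteristic function of $[0,s]$ only on $J_0\cup J_j$, and by
at most one. Since $\sum|g_i|=o(1)$, we obtain
\[
p(s)=p(0)+\int_0^s\tau f+o(1),
\qquad\text{while}\qquad
x(s)=x(0)+\int_0^s\tau w.
\]

The Legendre transform $(q,w)\mapsto(q,L_v(q,w))$ is a diffeomorphism of
$U_0\times\R^n$. It turns $E$ into a function $H$, and \eqref{EL} into the smooth
vector field $X=\big(w,\,L_q(q,w)+\sigma_q(\cdot,w)\big)$. In the new parameter
$t=T_h^{-1}\int_0^s\tau\in[0,1]$, the curves $y_h=(x,p)$ satisfy
\[
y_h(t)=y_h(0)+T_h\int_0^tX(y_h)+o(1),\qquad y_h(1)=y_h(0).
\]
They lie in a fixed compact set, so the integral terms are uniformly Lipschitz.
By the Ascoli--Arzel\`a theorem, a subsequence of $y_h$ converges uniformly to a
closed integral curve $y_*=(x_*,p_*)$ of $T_*X$. By \eqref{derivatives} and
\eqref{bounds},
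\[
T_h\int_0^1|k_h-H(y_h)|\,dt=\int_0^1\frac{\eps^2}{2\tau}\,ds\leq C\eps=o(1),
\]
so $H(y_*)\equiv k$. The loop $x_*$ lies in $M$, and hence
$t\mapsto x_*(t/T_*)$ is a $T_*$-periodic solution of the original equation with
energy $k$. It is contractible in $U$, being a uniform limit of such loops.
Applying $P$, we see that it is contractible in $M$.
\end{proof}

\section{The minimax class}\label{minimax}

In this section we use the assumption $\pi_l(M)\neq0$ to define the minimax
function. Let $B$ be the closed unit ball of $\R^{l-1}$. The smooth surjection
\[
\Pi:B\times\T\longrightarrow S^l\subset\R^{l-1}\times\mathbb C,\qquad
\Pi(z,s):=\frac{\big(2z,\,(1-|z|^2)\,e^{2\pi is}\big)}{1+|z|^2},
\]
collapses each circle $\{z\}\times\T$ with $z\in\partial B$ to a point and makes
no other identification. We denote by $\mathfrak U$ the class of continuous maps
$u:B\times\T\to K$ such that:
\begin{itemize}
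\item for some $N$, the map $u$ is smooth on each $B\times J_i$;
\item the loop $u_z:=u(z,\cdot)$ is constant for every $z\in\partial B$;
\item the induced map $S^l\to U$ is not null-homotopic.
\end{itemize}
As $P:U\to M$ is a homotopy equivalence, $\mathfrak U$ contains $\psi\circ\Pi$
for every smooth $\psi:S^l\to M$ which is not null-homotopic. All loops $u_z$ are
contractible in $U$, because $B$ is connected.

For $u\in\mathfrak U$ consider the 1-form
$\int_0^1\sigma_u(d_zu,\partial_su)\,ds$ on $B$. It is closed. Indeed, its
integral around a small square $Q$ is $\int_{\partial Q\times\T}u^*\sigma$, which
vanishes by Stokes' theorem (the contributions of the faces $Q\times\{i/N\}$
cancel). We fix $z_0\in\partial B$ and let $\Phi_u:B\to\R$ be the primitive with
$\Phi_u(z_0)=0$. If $u^r\in\mathfrak U$ depends smoothly on $r\in[0,R]$, with $N$
fixed, the same formula defines a closed form on $[0,R]\times B$ which vanishes
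along $[0,R]\times\{z_0\}$. Therefore
\begin{equation}\label{flux}
\frac d{dr}\Phi_{u^r}(z)=\int_0^1\sigma(\partial_ru^r_z,\partial_su^r_z)\,ds.
\end{equation}

We define the action and the minimax function by
\[
S^\eps_k(u,z):=\int_0^1F(u_z,u_z',\eps,k)\,ds+\Phi_u(z),\qquad
c(k):=\inf_{u\in\mathfrak U}\ \max_{z\in B}\ S^0_k(u,z).
\]
Since $S^0_k(u,z_0)=0$ and $F$ is non-decreasing in $k$, we obtain a
non-decreasing function $c:(e_0(L),+\infty)\to[0,+\infty)$. It can be computed
with polygons.

\begin{lemma}\label{approximation}
For every $k>e_0(L)$ and $\delta>0$ there exist $N$ and $u\in\mathfrak U$ such
that $\max_BS^0_k(u,\cdot)<c(k)+\delta^2$ and every $u_z$ is an $N$-gon with
vertices on $M$ and edges of length at most $\sqrt\delta$.
\end{lemma}

\begin{proof}
Choose $u\in\mathfrak U$ satisfying the inequality. By \eqref{extension},
replacing $u$ with $P\circ u\in\mathfrak U$ does not change $\Phi_u$ and does not
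increase $F(u_z,u_z',0,k)$. So we may assume that $u$ takes values in $M$. Let
$N\to\infty$ through multiples of the integer associated with $u$. The
interpolations $\sum_{i\in\Z}\varphi_i(s)\,u(z,i/N)$ converge uniformly to $u$,
together with their first derivatives. Hence they eventually belong to
$\mathfrak U$, and their actions converge uniformly to $S^0_k(u,\cdot)$.
\end{proof}

The next lemma will keep the periods away from zero. We write $\ell(x)$ for the
Euclidean length of a loop $x$.

\begin{lemma}\label{short}
There exists $a>0$ such that, for all $k\in I$, $u\in\mathfrak U$ and $z\in B$,
\[
\ell(u_z)\leq a\quad\Longrightarrow\quad
S^0_k(u,z)\leq\max_BS^0_k(u,\cdot)-a.
\]
\end{lemma}

\begin{proof}
Consider the 1-form $\vartheta_q:=L_v(q,0)$. By convexity,
$L(q,w)+k\geq k-e_0(L)+\vartheta_q(w)$. Multiplying by $\tau$ and using
\eqref{bounds}, we get
\[
|v|/C+\vartheta_q(v)\leq F(q,v,0,k)\leq C|v|.
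\]
Let $x$ be a piecewise smooth loop in $K$ with $\ell(x)\leq\rho_0$. The cone
$D_x(\lambda,s):=(1-\lambda)x(0)+\lambda x(s)$, $\lambda\in[0,1]$, lies in $U$ and
has area at most $\ell(x)^2$. Since $\int_x\vartheta=\int_{D_x}d\vartheta$, the
quantity $A(x):=\int_0^1F(x,x',0,k)\,ds+\int_{D_x}\sigma$ satisfies
\[
\ell(x)/C-C\ell(x)^2\leq A(x)\leq C\ell(x).
\]
With this value of $C$, we set $\rho:=\min\{\rho_0,1/(2C^2)\}$ and
$a:=\rho/(2C(C+1))$.

Every $u\in\mathfrak U$ contains a loop of length greater than $\rho$. Otherwise
the cones would deform the induced map $S^l\to U$ to the one induced by
$(z,s)\mapsto u(z,0)$, which factors through $B$ and is therefore null-homotopic.

Now let $\ell(u_z)\leq a$. Follow a segment in $B$ from $z$ towards such a long
loop, and stop at the first point $z'$ with $\ell(u_{z'})=\rho$. By Stokes'
theorem, $\Phi_u(\zeta)-\int_{D_{u_\zeta}}\sigma$ is constant for $\zeta$ between
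$z$ and $z'$. Hence
\[
S^0_k(u,z')-S^0_k(u,z)=A(u_{z'})-A(u_z)\geq\frac{\rho}{2C}-Ca=a.\qedhere
\]
\end{proof}

\section{The generalized Lusternik--Fet theorem}\label{conclusion}

The function $c$ is monotone, so it has a finite derivative almost everywhere.
The theorem is therefore a consequence of the following

\begin{prop}
If $c$ is differentiable at $k>e_0(L)$, then the flow of $(L,\sigma)$ has a
contractible periodic orbit with energy $k$ and period at most $c'(k)$.
\end{prop}

\begin{proof}
Let $I:=[k,k+1]$, let $\delta\in(0,1)$ satisfy $2\sqrt\delta\leq\rho_0$, and set
\[
\eps:=\delta^2,\qquad k_r:=k+\delta-r\quad\text{for } r\in[0,\delta].
\]
Let $u^0\in\mathfrak U$ be the family of $N$-gons given by Lemma
\ref{approximation} at energy $k+\delta$. We move the vertices of each $u^0_z$
according to
\begin{equation}\label{flow}
\frac{dq_i}{dr}
 =-\frac1{\sqrt\delta}\,\frac{g_i}{\sqrt{|g_i|^2+(\delta/N)^2}},
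\qquad i=1,\dots,N,
\end{equation}
where $g_i$ is computed with the parameters $\eps$ and $k_r$.

Up to time $\delta$, each vertex moves by at most $\sqrt\delta$. So the polygons
have edges of length at most $3\sqrt\delta$ and stay within $2\sqrt\delta$ of
$M$, hence in the compact set $K$. It follows that the solutions $u^r_z$ exist
for all $r\in[0,\delta]$ and depend smoothly on $(r,z)$. The system \eqref{flow}
is invariant under cyclic relabelling of the vertices, so by uniqueness constant
polygons remain constant polygons. Thus $u^r\in\mathfrak U$ for every $r$.

Put $S(r,z):=S^\eps_{k_r}(u^r,z)$. By \eqref{variation} and \eqref{flux},
\begin{equation}\label{decrease}
-\frac{\partial S}{\partial r}
 = T+\frac1{\sqrt\delta}\sum_{i=1}^N\frac{|g_i|^2}{\sqrt{|g_i|^2+(\delta/N)^2}}
 \ \geq\ T+\frac1{\sqrt\delta}\sum_{i=1}^N|g_i|-\sqrt\delta,
\end{equation}
where we used that the $i$-th fraction is at least $|g_i|-\delta/N$. The equality
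shows that $S$ decreases in $r$. By the definition of $c(k)$, we can choose
$z\in B$ with $S^0_k(u^\delta,z)\geq c(k)$. Together with \eqref{error} and the
choice of $u^0$, this gives
\begin{equation}\label{window}
c(k)\leq S(r,z)\leq\max_BS(r,\cdot)\leq c(k+\delta)+C\delta^2,
\qquad\forall\,r\in[0,\delta].
\end{equation}
By \eqref{decrease}, \eqref{window} and the mean value theorem, there is an $r$
for which the polygon $x_\delta:=u^r_z$ satisfies
\begin{equation}\label{key}
T+\frac1{\sqrt\delta}\sum_{i=1}^N|g_i|
 \ \leq\ \frac{c(k+\delta)-c(k)}{\delta}+C\delta+\sqrt\delta
 \ =\ c'(k)+o(1)\qquad\text{as }\delta\to0.
\end{equation}
Moreover, \eqref{window} and \eqref{error} imply that
\[
\max_BS^0_{k_r}(u^r,\cdot)-S^0_{k_r}(u^r,z)
 \leq c(k+\delta)-c(k)+C\delta^2=o(1).
\]
For small $\delta$, Lemma \ref{short} then yields $\ell(x_\delta)>a$, and hence
$T\geq a/C$ by \eqref{bounds}.

By \eqref{key}, $\sum|g_i|\to0$, and along a suitable sequence $\delta\to0$ the
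periods converge to some $T_*\in[a/C,\,c'(k)]$. The polygons $x_\delta$, with the
parameters $\eps=\delta^2$ and $k_r\in[k,k+\delta]$, thus satisfy all the
assumptions of Proposition \ref{compactness}, which provides the orbit. It is not
constant, because $k>e_0(L)$.
\end{proof}

\end{document}
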